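\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\phi}{\varphi}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\mcF}{\mathcal F}
\newcommand{\mcI}{\mathcal I}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\crr}{\operatorname{cr}}

\title{On Lie Algebras of Maximal Dimension\\ Generated by Extremal Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the variety $X$ that Draisma and in 't panhuis attach to a finite graph $\Gamma$. Its points describe the Lie algebras of largest possible dimension that are generated by extremal elements indexed by the vertices of $\Gamma$, with nonadjacent generators commuting.

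Roozemond found by computer that $X$ is a point for the complete graph on $5$ vertices, and asked whether this persists for larger complete graphs. We deduce from his result that it does. More generally, $X$ is a point as soon as every edge lies in a complete subgraph on $5$ vertices, and hence for almost all graphs.

We also show that a generic Lie algebra need not exist, which answers a question of Draisma and in 't panhuis. For a certain graph on $6$ vertices $X$ is a $7$-dimensional affine space, and the isomorphism type of the corresponding $72$-dimensional Lie algebras depends on two continuous parameters. This is proved without a computer.
\end{abstract}

\section{Introduction}
All Lie algebras in this paper are defined over a field $K$ whose characteristic is not $2$. A non-zero element $x$ of a Lie algebra $L$ is \emph{extremal} if there is a linear form $f_x$ on $L$ with $[x,[x,y]]=f_x(y)x$ for every $y\in L$. It is a \emph{sandwich} if $f_x=0$.

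Zel'manov and Kostrikin showed that the universal Lie algebra $\mcL_n$ on $n$ sandwich generators is nilpotent and finite-dimensional \cite{ZK90}. Cohen, Steinbach, Ushirobira, and Wales deduced that $\dim(\mcL_n)$ bounds the dimension of every Lie algebra generated by $n$ extremal elements \cite{CSUW01}. For $n=2,3,4$ the bound is attained by the Lie algebras of type $\mathrm A_1$, $\mathrm A_2$, $\mathrm D_4$.

Commutation relations between the generators, encoded by a graph, were used by in 't panhuis, Postma, and Roozemond to present the classical Lie algebras \cite{iPR09}. Draisma and in 't panhuis proved that for every graph the Lie algebras of maximal dimension are parametrized by an affine variety $X$ \cite{DP08}. For simply laced Dynkin diagrams of finite or affine type they found that $X$ is an affine space, and that it has a \emph{generic Lie algebra}: the isomorphism type is constant on a dense open subset. They asked whether either property holds for all graphs \cite[Section 5.2]{DP08}. The finite type case has recently been related to electrical Lie algebras and model wonderful varieties by Zhou \cite{Zho26}.

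The closest predecessor of this paper is the work of Roozemond \cite{Roo11}, who computed $X$ for all connected graphs with at most $5$ vertices. It is an affine space in each case, and a single point for the complete graph on $5$ vertices. He asked whether $X$ is a point for all larger complete graphs, which are out of reach of computation, and proposed to approach this through subgraphs. His data also pointed towards the existence of a generic Lie algebra. We answer his question affirmatively, and the question on generic Lie algebras negatively.

\section{Preliminaries and main results}\label{sec_main}
Our notation is that of \cite{DP08,Roo11}. Let $\Gamma$ be a finite connected simple graph with vertex set $\Pi$ and adjacency relation $\sim$. Let $\mcF$ be the Lie algebra with generators $\Pi$ and relations $[x,y]=0$ for $x\not\sim y$. Given $f=(f_x)_{x\in\Pi}\in(\mcF^*)^\Pi$, let $\mcI(f)$ be the ideal generated by all $[x,[x,y]]-f_x(y)x$ with $x\in\Pi$ and $y\in\mcF$, and put $\mcL(f)=\mcF/\mcI(f)$.

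We abbreviate the \emph{monomial} $[x_k,[\ldots,[x_2,x_1]]]$ to $x_k\cdots x_2x_1$, and say that it \emph{starts} with $x_1$. Its \emph{weight} $\nu\in\mathbb N^\Pi$ records how often each letter occurs. The sandwich algebra $\mcL(0)$ is graded by weight. Any set of monomials that spans $\mcL(0)$ also spans $\mcL(f)$ \cite[proof of Lemma 4.3]{CSUW01}, and we put
\[
X=\{f\in(\mcF^*)^\Pi\mid \dim(\mcL(f))=\dim(\mcL(0))\}.
\]
If $B$ is a monomial basis of $\mcL(0)$, the values $f_x(m)$ with $x\in\Pi$ and $m\in B$ identify $X$ with a closed subvariety of $K^{\Pi\times B}$ \cite[Theorem 1]{DP08}. The following is the only computer result that we use.

\begin{theorem}[{\cite[Theorem 3]{Roo11}}]\label{thm_roo}
If $\Gamma$ is the complete graph on $5$ vertices, then $X=\{0\}$.
\end{theorem}

Our first main result extends it as follows.

\begin{theorem}\label{thm_point}
Suppose that every edge of $\Gamma$ lies in a complete subgraph on $5$ vertices. Then $X=\{0\}$. In particular, $X=\{0\}$ for the complete graph on $n$ vertices, for every $n\geq5$.
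\end{theorem}

\begin{corollary}\label{cor_point}
Let $n\geq 5$. Every Lie algebra of dimension $\dim(\mcL_n)$ generated by $n$ extremal elements is isomorphic to $\mcL_n$, and hence nilpotent. Moreover, the proportion of graphs on $n$ labelled vertices for which $X=\{0\}$ tends to $1$ as $n\to\infty$.
\end{corollary}

Our second main result concerns one particular graph.

\begin{example}\label{ex_graph}
Let $\Gamma_6$ be a $4$-cycle $a,b,c,d$ with pendant vertices $a'$ at $a$ and $c'$ at $c$:
\[
\begin{array}{ccccccccc}
&&&&b&&&&\\
&&&\diagup&&\diagdown&&&\\
a'&\mbox{---}&a&&&&c&\mbox{---}&c'\\
&&&\diagdown&&\diagup&&&\\
&&&&d&&&&
\end{array}
\]
Write $f(x,m)$ for $f_x(m)$. The \emph{coordinates} of $f\in X$ are the six \emph{edge values} $f(x,y)$, with $x\sim y$, together with $f(d,abc)$. Let $X^\circ$ be the open subset of $X$ where the edge values are non-zero and the roots $\lambda,\mu$ of
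\begin{equation}\label{eqn_quadratic}
f(a,d)f(b,c)\,t^2+2f(d,abc)\,t+f(a,b)f(c,d)
\end{equation}
differ from each other and from $1$.
\end{example}

\begin{theorem}\label{thm_moduli}
Let $\Gamma=\Gamma_6$, and let $K$ be algebraically closed of characteristic not $2$ or $3$.
\begin{enumerate}
\item We have $\dim(\mcL(0))=72$, and the seven coordinates define an isomorphism $X\cong K^7$.
\item For $f\in X^\circ$ we have $\mcL(f)/\Rad(\mcL(f))\cong\mathfrak{sl}_4$.
\item Let $f,\hat f\in X^\circ$ have roots $\lambda,\mu$ and $\hat\lambda,\hat\mu$. Then $\mcL(f)\cong\mcL(\hat f)$ if and only if $\{\hat\lambda,\hat\mu\}=\{s(\lambda),s(\mu)\}$ for some $s$ in the group of order $6$ generated by $t\mapsto1-t$ and $t\mapsto 1/t$.
\end{enumerate}
Consequently each isomorphism class occurring in $X^\circ$ has codimension $2$ there, and $\Gamma_6$ has no generic Lie algebra.
\end{theorem}

The evidence for generic Lie algebras in \cite{Roo11} was the constancy of $L/\Rad(L)$. That quotient is constant here too. The two parameters are carried by the radical.

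\subsection*{The remainder of this paper}
Section \ref{sec_props} collects the known facts we rely on, and Section \ref{sec_cliques} treats complete subgraphs. In Section \ref{sec_upper} we bound $\mcL(0)$ and $X$ from above for $\Gamma_6$. In Section \ref{sec_family} we construct Lie algebras that attain these bounds. The main results are deduced in Section \ref{sec_conclusion}.

\section{Some properties of extremal elements}\label{sec_props}
A Lie algebra generated by extremal elements carries a symmetric associative bilinear form $f$ with $f(x,y)=f_x(y)$ for all extremal $x$ \cite[Theorem 2.5]{CSUW01}. For $f\in X$ and $x,y\in\Pi$ it follows that
\begin{equation}\label{eqn_fzero}
f(x,y)=0\quad\mbox{and}\quad f(x,[y,m])=0\ \mbox{ for all }m,\qquad\mbox{if }y=x\mbox{ or }y\not\sim x.
\end{equation}
If $x$ is extremal and $t\in K$, then $\exp(x,t)=1+t\ad_x+\frac12t^2\ad_x^2$ is an automorphism \cite[Section 2]{CSUW01}.

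By the Jacobi identity, a bracket in which the letter $x$ occurs is a linear combination of monomials of the same weight that start with $x$. We will often use this together with the next lemma.

\begin{lemma}[{\cite[Section 3]{DP08}}]\label{lem_rules}
The following hold in $\mcL(0)$ for $x\in\Pi$.
\begin{enumerate}
\item $[x,[y,[x,z]]]=0$ for all $y,z\in\mcL(0)$.
\item A monomial is zero if two consecutive occurrences of $x$ in it enclose at most one occurrence of a neighbour of $x$.
\item If $\Gamma$ is a path, then $\mcL(0)$ has a basis consisting of one monomial for each subpath. Up to sign, this monomial lists the vertices of the subpath in either direction.
\end{enumerate}
\end{lemma}

\section{Complete subgraphs}\label{sec_cliques}
Restriction to a complete subgraph only controls the values of $f$ on that subgraph. To reach the other values we replace one generator by a general conjugate.

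\begin{lemma}\label{lem_clique}
Let $f\in X$, and let $x,y$ be distinct vertices of a complete subgraph on $5$ vertices. Then $f(x,z_k\cdots z_1y)=0$ for all $k\geq0$ and all $z_1,\ldots,z_k\in\Pi$.
\end{lemma}
\begin{proof}
Extension of scalars does not change the dimension of $\mcL(f)$ or $\mcL(0)$, so we may assume that $K$ is infinite. Let $x,y,x_3,x_4,x_5$ be the vertices of the subgraph. The natural map $\mcL_5\to\mcL(0)$ is injective, because sending the other generators to $0$ gives a left inverse. A monomial basis $B'$ of $\mcL_5$ therefore extends to a monomial basis of $\mcL(0)$. As $f\in X$, the elements of $B'$ are linearly independent in $\mcL(f)$.

For $t\in K^k$ consider the extremal element
\[
y(t)=\exp(z_k,t_k)\cdots\exp(z_1,t_1)\,y
\]
of $\mcL(f)$. Substitute $y(t)$ for $y$ in the monomials of $B'$. The resulting vectors depend polynomially on $t$ and are independent at $t=0$, so they are independent for all $t$ in a dense open set. For such $t$ the five extremal elements $x,y(t),x_3,x_4,x_5$ generate a subalgebra of dimension at least $\dim(\mcL_5)$. They thus define a point of the variety of the complete graph on $5$ vertices, and Theorem \ref{thm_roo} gives $f(x,y(t))=0$. Hence the polynomial $f(x,y(t))$ is zero. Its coefficient of $t_1\cdots t_k$ is $f(x,z_k\cdots z_1y)$.
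\end{proof}

\section{Upper bounds for the graph on six vertices}\label{sec_upper}
In this section $\Gamma=\Gamma_6$. We use two symmetries of $\mcL(0)$. The automorphism $\tau$ interchanges $b$ and $d$, and the \emph{reflection} interchanges $a,a'$ with $c,c'$.

\subsection{A spanning set for $\mcL(0)$}

\begin{lemma}\label{lem_span}
We have $\dim(\mcL(0))\leq72$. Every weight $\nu$ of $\mcL(0)$ satisfies $\nu_b,\nu_d\leq2$ and $|\nu_b-\nu_d|\leq1$. If $(\nu_b,\nu_d)=(2,1)$ then $\nu_{a'}\leq1$, and if $(\nu_b,\nu_d)=(2,2)$ then $\nu_{a'}\geq1$.
\end{lemma}
\begin{proof}
\emph{Monomials with at most one $d$.} Those without $d$ span a space of dimension at most $15$, by Lemma \ref{lem_rules}(3). Now consider a non-zero monomial that starts with $d$ and contains no other $d$. We apply Lemma \ref{lem_rules}(2) to it repeatedly.

Two consecutive letters $a'$ enclose at least two letters $a$. So two consecutive letters $a$ enclose at most one $a'$, and therefore at least one $b$. The same holds for $c$. It follows that two consecutive letters $b$ enclose exactly one $a$ and exactly one $c$. In turn, two consecutive letters $a$ enclose exactly one $b$ and exactly one $a'$. Moreover, no $a'$ can come before the first $a$. Thus the letters $a,a'$ form one of the words $\emptyset$, $a$, $a'a$, $aa'a$.

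Call the subword in the letters $a',a,b$ the \emph{left word}. Up to commuting $a'$ with $b$, the possible left words with $k$ letters $b$ are:
\[
\begin{array}{c|l|l}
k&\mbox{starting with }b&\mbox{not starting with }b\\ \hline
0&\mbox{none}&\emptyset,\ a,\ a'a\\
1&b,\ ab,\ a'ab&ba,\ a'ba,\ aa'ba\\
2&bab,\ ba'ab,\ aba'ab&baa'ba
\end{array}
\]
For $k\geq3$ the left word must start with $b$. The \emph{right word}, in $c',c,b$, is subject to the reflected conditions. The two words determine the monomial, since $a,a'$ commute with $c,c'$. They cannot both start with $b$, since $[b,d]=0$. This leaves $9$, $36-9=27$ and $16-9=7$ monomials for $k=0,1,2$, and none for $k\geq3$. The seven with $k=2$ are
\[
u=baca'bad,\quad c'u,\quad m_c=cc'u,\qquad
\bar u=bacc'bcd,\quad a'\bar u,\quad m_a=aa'\bar u,\qquad m_b=bm_0,
\]
where $m_0=aca'c'bacd$. So the span $M$ of all monomials with at most one $d$ has dimension at most $15+43=58$, and $\dim(M+\tau M)\leq58+7=65$.

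\emph{Applying $d$ to these seven monomials.} Write $du$ as a combination of monomials that start with its unique letter $c$. In a non-zero monomial of this kind the two letters $b$ must enclose both letters $a$, and so must the two letters $d$. Then the letters $a$ enclose at most $a'$, and the monomial is zero after all. Hence $du=0$ and $dc'u=c'du=0$. By reflection, $d\bar u=da'\bar u=0$.

Next let $p=[a,[c,b]]$ and $q=a'c'p$. As an operator, $\ad_p=acb-abc-cba+bac$, so
\[
[p,[q,d]]=(acb-abc-cba+bac)\,a'c'\,(bac-abc-cba)\,d=m_a+m_b+m_c.
\]
Here the three surviving terms are those with equal first and last factors, and the other nine vanish by Lemma \ref{lem_rules}(2). Since $[d,[p,[d,q]]]=0$ by Lemma \ref{lem_rules}(1), we obtain
\begin{equation}\label{eqn_relation}
dm_a+dm_b+dm_c=0.
\end{equation}

Put $g=dm_b=bdm_0$. The element $\tau m_0$ has the same weight as $m_0$, and $m_0$ is the only monomial of that weight in our list. Therefore $\tau g\in Kg$. Let $D$ be spanned by $dm_a,dm_b,dm_c$ and their images under $\tau$. By (\ref{eqn_relation}),
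\[
D=\langle g,\ dm_a,\ \tau(dm_a)\rangle=\langle g,\ dm_c,\ \tau(dm_c)\rangle.
\]

\emph{Closure.} We claim that
\[
U=M+\tau M+D+\langle ag,\ a'ag,\ cg,\ c'cg\rangle
\]
is stable under all six generators. The space $M$ is stable under all generators but $d$, and we have just seen that $dM\subseteq\tau M+D$. The case of $\tau M$ is symmetric.

The elements $dm_a,dm_b,dm_c$ are killed by $d$. They are also killed by $b,a',c'$, as these commute with $d$ and, by our list, kill $m_a,m_b,m_c$. So $b,d,a',c'$ kill $D$. Since $m_a$ ends in $a$, we have $adm_a=0$, so $aD=Kag$. Likewise $cdm_c=0$ and $cD=Kcg$.

The element $ag$ is killed by $a$ and $c'$. It is killed by $b$ and $d$ because $g\in bM\cap dM$, by Lemma \ref{lem_rules}(1). It is killed by $c$ because (\ref{eqn_relation}) gives $cag=-c(adm_a)-a(cdm_c)=0$. Finally, $a'ag$ is killed by $a$ and $a'$, and by the other generators because they commute with $a'$. The elements $cg$ and $c'cg$ are handled by reflection.

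Thus $\mcL(0)=U$, and $\dim U\leq65+3+4=72$. The statements on weights can be read off from the spanning set.
\end{proof}

\subsection{Seven coordinates suffice}
The induction below is of the kind used in \cite[Section 2]{DP08}. In the language of \cite{Roo11}, it produces a sufficient $f$-set of size $7$.

\begin{lemma}\label{lem_coords}
The seven coordinates define an isomorphism from $X$ onto a closed subvariety of $K^7$.
\end{lemma}
\begin{proof}
It suffices to show that $f(m,m')$, as a function on $X$, is a polynomial in the coordinates for all monomials $m,m'$. Let $R_k$ be the algebra generated by those $f(m,m')$ in which the total length of $m$ and $m'$ is less than $k$. For a weight $\nu$ of length $k$, let $\Omega_\nu$ be the span modulo $R_k$ of the $f(m,m')$ of total weight $\nu$. By induction on $k$, it is enough to prove that $\Omega_\nu$ is zero or spanned by a coordinate.

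Let $x$ be any letter occurring in $\nu$, and write $\nu-x$ for the weight with one $x$ removed. By associativity, $\Omega_\nu$ is spanned by the $f(x,m)$ with $m$ of weight $\nu-x$. The class of $f(x,m)$ depends only on the image of $m$ in $\mcL(0)$. Indeed, $\mcI(0)$ is spanned by elements $z_l\cdots z_1yym'$, and
\[
f(x,z_l\cdots z_1yym')=f(y,m')\,f(x,z_l\cdots z_1y)\in R_k.
\]
So if $\Omega_\nu\neq0$, as we now assume, then $\nu-x$ is a weight of $\mcL(0)$ for \emph{every} letter $x$ of $\nu$.

Suppose that $\nu_d=1$, and take $x=d$. Then $m$ may be taken to correspond to a subpath of $a',a,b,c,c'$. By (\ref{eqn_fzero}) both ends of this subpath are neighbours of $d$. So $m$ is $a$, $c$ or $\pm abc$, and $\Omega_\nu$ is spanned by a coordinate. If $\nu_b=1$, the symmetric argument shows that $\nu$ is the weight of an edge or of $dabc$, and we are done again. If $\nu_b=\nu_d=0$, then $m$ is a generator, $aa'$ or $cc'$, and (\ref{eqn_fzero}) leaves only edge values.

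In the remaining case $\nu_b,\nu_d$ differ from $1$ and are not both $0$. By (\ref{eqn_fzero}) some letter other than $b,d$ occurs in $\nu$. Removing it, we see from Lemma \ref{lem_span} that $(\nu_b,\nu_d)=(2,2)$ and $\nu_{a'}\geq1$. Removing $d$ instead shows that $\nu_{a'}\leq1$. But then $\nu-a'$ is not a weight of $\mcL(0)$, a contradiction.
\end{proof}

\section{A family of Lie algebras of dimension $72$}\label{sec_family}
In this section $K$ is algebraically closed of characteristic not $2$ or $3$.

\subsection{The Lie algebra of a pair of conics}
Let $V=K^4$ with basis $e_1,\ldots,e_4$, let $\mfg=\mathfrak{sl}(V)$, and let $E=\Lambda^2V$. We give $E$ the symmetric form defined by $\xi\wedge\eta=\langle\xi,\eta\rangle\,e_1\wedge e_2\wedge e_3\wedge e_4$. We identify $\Lambda^2V^*$ with $E$ through
\[
\langle\phi\wedge\psi,u\wedge v\rangle=\phi(u)\psi(v)-\phi(v)\psi(u).
\]
For $\xi\in E$ define $\xi v\in V^*$ and $\xi\phi\in V$ by $(\xi v)(u)=\langle\xi,v\wedge u\rangle$ and $\psi(\xi\phi)=\langle\xi,\phi\wedge\psi\rangle$. Then $(u\wedge v)v_1$ is alternating in $u,v,v_1$, and $(u\wedge v)\phi=\phi(u)v-\phi(v)u$. The same holds with $V$ and $V^*$ interchanged.

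Let $W,W'$ be $2$-dimensional spaces, and fix identifications of both $S^2W$ and $S^2W'$ with a $3$-dimensional space $Z$. The squares $w^2$ and $w'^2$ trace out two smooth conics $C$ and $C'$ in $\mathbb P(Z)$.

Let $T$ be the $2$-dimensional quotient of $Z\otimes W$ by the span of all $w^2\otimes w$, and write $z\cdot w$ for the class of $z\otimes w$. Define $\pi:T\times W\to\Lambda^2Z$ by
\[
\pi(w_1w_2\cdot w_3,\,w_4)=\tfrac14\,(2\,w_1w_2\wedge w_3w_4-w_1w_3\wedge w_2w_4-w_2w_3\wedge w_1w_4).
\]
The right-hand side vanishes for $w_1=w_2=w_3$, so $\pi$ is well defined. It satisfies
\begin{equation}\label{eqn_pi}
\pi(z\cdot w,w_1)+\pi(z\cdot w_1,w)=z\wedge ww_1.
\end{equation}
Define $T'$ and $\pi'$ from $W'$ in the same way, and put $H=W\otimes W'$.

Let $N=N_1\oplus N_2\oplus N_3\oplus N_4$ be the $\mfg$-module with
\begin{align*}
N_1&=(V\otimes W)\oplus(V^*\otimes W'),&N_2&=(E\otimes Z)\oplus H,\\
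N_3&=(V^*\otimes T)\oplus(V\otimes T'),&N_4&=\Lambda^2Z,
\end{align*}
where $\mfg$ acts through the factors $V,V^*,E$. Its dimension is $16+22+16+3=57$. Omitting tensor signs after those factors, we define
\begin{align*}
[uw,vw_1]&=(u\wedge v)\,ww_1,&[\phi w',\psi w_1']&=(\phi\wedge\psi)\,w'w_1',\\
[vw,\phi w']&=\phi(v)\,w\otimes w',&[\xi z,\eta z_1]&=\langle\xi,\eta\rangle\,z\wedge z_1,\\
[\xi z,vw]&=(\xi v)\,(z\cdot w),&[\xi z,\phi w']&=(\xi\phi)\,(z\cdot w'),\\
[w\otimes w',vw_1]&=v\,(ww_1\cdot w'),&[w\otimes w',\phi w_1']&=-\phi\,(w'w_1'\cdot w),\\
[\phi t,vw]&=\phi(v)\,\pi(t,w),&[vt',\phi w']&=\phi(v)\,\pi'(t',w'),
\end{align*}
for $t\in T$ and $t'\in T'$, and
\begin{equation}\label{eqn_HH}
[w_1\otimes w_1',\,w\otimes w']=\pi(w'w_1'\cdot w_1,\,w)+\pi'(ww_1\cdot w_1',\,w').
\end{equation}
All other brackets of summands are zero, unless they follow from these by antisymmetry. The definitions are symmetric under interchanging $(V,W)$ with $(V^*,W')$, provided that $w\otimes w'$ is replaced by $-w'\otimes w$.

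\begin{lemma}\label{lem_N}
$N$ is a graded Lie algebra generated by $N_1$, and $\mfg$ acts on it by derivations.
\end{lemma}
\begin{proof}
The brackets are $\mfg$-equivariant and $N_1$ visibly generates. Antisymmetry is clear except for (\ref{eqn_HH}). There, by (\ref{eqn_pi}), the brackets in the two orders add up to $w'w_1'\wedge ww_1+ww_1\wedge w'w_1'=0$.

The Jacobi identity needs checking only in total degrees $3$ and $4$. Up to the symmetry there are six cases.
\begin{itemize}
\item For three elements of $V\otimes W$, it follows from the alternating property of $(u\wedge v)v_1$ and from $w_1w_2\cdot w_3+w_2w_3\cdot w_1+w_3w_1\cdot w_2=0$.
\item For $uw,vw_1,\phi w'$, both $[[uw,vw_1],\phi w']$ and $[uw,[vw_1,\phi w']]-[vw_1,[uw,\phi w']]$ equal $(\phi(u)v-\phi(v)u)\,(ww_1\cdot w')$.
\item For $\xi z,uw,vw_1$, it is (\ref{eqn_pi}) multiplied by $\langle\xi,u\wedge v\rangle$.
\item For $w_1\otimes w_1',vw,\phi w'$, it is (\ref{eqn_HH}) multiplied by $\phi(v)$.
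\item For $\xi z,vw,\phi w'$, and for $w_2\otimes w',uw,vw_1$, all three terms are zero.\qedhere
\end{itemize}
\end{proof}

We write $L(C,C')$ for the $72$-dimensional Lie algebra $\mfg\ltimes N$. The notation is justified by the next lemma.

\begin{lemma}\label{lem_iso}
We have $L(C,C')\cong L(\hat C,\hat C')$ if and only if some projectivity maps $C\cup C'$ onto $\hat C\cup\hat C'$.
\end{lemma}
\begin{proof}
A linear isomorphism $Z\to\hat Z$ that takes $C$ to $\hat C$ is induced by an isomorphism $W\to\hat W$, since $K$ is algebraically closed. The same holds for $C'$. Together with the symmetry of the construction, this proves that the condition is sufficient.

Conversely, $\mfg$ is simple, so $N$ is the radical of $L(C,C')$. An isomorphism of Lie algebras therefore induces an automorphism of $\mfg$ and compatible isomorphisms on $N/[N,N]=N_1$ and on $[N,N]/[N,[N,N]]=N_2$. The latter maps $E\otimes Z$ onto $E\otimes\hat Z$. By Schur's lemma it does so as a tensor product of two linear maps, which gives a projectivity $\mathbb P(Z)\to\mathbb P(\hat Z)$. As $V\not\cong V^*$, the minimal submodules $A$ of $N_1$ are the spaces $V\otimes w$ and $V^*\otimes w'$. For these, $[A,A]$ is $E\otimes w^2$ and $E\otimes w'^2$ respectively. So the projectivity maps $C\cup C'$ onto $\hat C\cup\hat C'$.
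\end{proof}

\subsection{Extremal generators}
We use the cross ratio
\[
\crr(t_1,t_2,t_3,t_4)=\frac{(t_4-t_2)(t_1-t_3)}{(t_4-t_3)(t_1-t_2)}.
\]

\begin{lemma}\label{lem_generators}
Let $\lambda,\mu\in K\setminus\{0,1\}$ be distinct. There are conics $C,C'$ through four points whose cross ratio is $\mu$ on $C$ and $\lambda$ on $C'$, with the following property. The Lie algebra $L(C,C')$ is generated by extremal elements $\tilde x$, indexed by the vertices $x$ of $\Gamma_6$, such that nonadjacent generators commute, the edge values are non-zero, and the roots of (\ref{eqn_quadratic}) are $\lambda,\mu$.
\end{lemma}
\begin{proof}
\emph{The generators modulo $N$.} Put $(y_1,y_2,y_3,y_4)=(a',b,d,c')$. Choose distinct $\alpha_1,\ldots,\alpha_4\in K$ with cross ratio $\lambda$, and distinct $\beta_1,\ldots,\beta_4\in K$ with cross ratio $\mu$. To each vertex $x$ we assign the nilpotent matrix $\bar x=v_x\otimes\phi_x\in\mfg$, where (writing $i$ for the index $y_i$)
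\begin{align*}
v_i&=e_1+\alpha_ie_2,&v_a&=\beta_4e_3-e_4,&v_c&=\beta_1e_3-e_4,\\
\phi_i&=e_3^*+\beta_ie_4^*,&\phi_a&=\alpha_4e_1^*-e_2^*,&\phi_c&=\alpha_1e_1^*-e_2^*.
\end{align*}
If $x,y$ are distinct and nonadjacent, then $\phi_x(v_y)=\phi_y(v_x)=0$, the vectors $v_x,v_y$ are independent, and so are $\phi_x,\phi_y$. Writing a dot for the action of $\mfg$, it follows that $\bar x.\bar y.N_1=0$, and
\begin{equation}\label{eqn_xyE}
\bar x.\bar y.\xi=\langle\xi,\phi_x\wedge\phi_y\rangle\,v_x\wedge v_y\qquad(\xi\in E).
\end{equation}
Also $\phi_x\wedge\phi_y$ is a multiple of $v_x\wedge v_y$, since both are orthogonal to the hyperplane $v_x\wedge V+v_y\wedge V$.

Each $\bar x$ has square zero on $V$, $V^*$ and $E$. So it is extremal in $\mfg\ltimes N$, with $f(\bar x,m)=-2\tr(\bar x\bar m)$, where $\bar m$ is the image of $m$ in $\mfg$. We will take
\[
\tilde x=\exp(\ad(n_x+s_x))\,\bar x\qquad\mbox{with }n_x\in N_1,\ s_x\in E\otimes Z.
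\]
The exponential is an automorphism, because the grading stops in degree $4$ and $4!$ is invertible. Hence $\tilde x$ is extremal, and the values of $f$ can be computed in $\mfg$.

We have $\tr(\bar a\bar y_i)=(\alpha_4-\alpha_i)(\beta_4-\beta_i)$ and $\tr(\bar c\bar y_i)=(\alpha_1-\alpha_i)(\beta_1-\beta_i)$, so the edge values are non-zero. With $\kappa=\tr(\bar a\bar d)\tr(\bar b\bar c)$, the matrix products satisfy
\begin{equation}\label{eqn_traces}
\tr(\bar a\bar b)\tr(\bar c\bar d)=\kappa\lambda\mu,\qquad
\tr(\bar d\bar a\bar b\bar c)=\kappa\lambda,\qquad
\tr(\bar d\bar c\bar b\bar a)=\kappa\mu.
\end{equation}
As $[\bar a,[\bar b,\bar c]]=\bar a\bar b\bar c+\bar c\bar b\bar a$, the polynomial (\ref{eqn_quadratic}) is $4\kappa(t-\lambda)(t-\mu)$.

\emph{A criterion for commuting.} Let $x,y$ be distinct and nonadjacent, and suppose that $[\tilde x,\tilde y]\in N$ is non-zero. Applying $\exp(-\ad(n_x+s_x))$ does not change its homogeneous component of lowest degree, and turns it into an element of $\bar x.N$. So that component lies in $\bar x.N$, and by symmetry in $\bar y.N$. But $\bar x.V\cap\bar y.V=0$ and $\bar x.V^*\cap\bar y.V^*=0$, so it lies in $E\otimes Z$. Therefore $\tilde x$ and $\tilde y$ commute as soon as the degree $2$ component of $[\tilde x,\tilde y]$ vanishes.

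Up to degree $2$ we have $\tilde x=\bar x-\bar x.n_x-\bar x.s_x-\frac12[n_x,\bar x.n_x]$. Using $\bar x.\bar y.N_1=0$, we find that the component in question is
\begin{equation}\label{eqn_deg2}
[\bar x.n_x,\bar y.n_y]-\tfrac12[\bar x.n_x,\bar y.n_x]-\tfrac12[\bar x.n_y,\bar y.n_y]+\bar x.\bar y.(s_x-s_y).
\end{equation}

\emph{The four vertices $y_i$.} Choose bases $w_1,w_4$ of $W$ and $w_1',w_4'$ of $W'$, and put $w_2=w_3=0$ and $w_2'=w_3'=0$. Take
\[
n_i=e_3w_i+e_1^*w_i',\qquad s_i=\tfrac12(e_3\wedge e_4)\,z_i,
\]
with $z_i\in Z$ to be determined. Then $\bar y_j.n_i=v_jw_i-\phi_jw_i'$. Moreover $v_i\wedge v_j=(\alpha_j-\alpha_i)\,e_1\wedge e_2$ and $\phi_i\wedge\phi_j=(\beta_j-\beta_i)\,e_1\wedge e_2$. By (\ref{eqn_xyE}), the expression (\ref{eqn_deg2}) vanishes for the pair $y_i,y_j$ if and only if
\begin{equation}\label{eqn_coboundary}
z_i-z_j=\frac{(w_i-w_j)^2}{\beta_j-\beta_i}+\frac{(w_i'-w_j')^2}{\alpha_j-\alpha_i}.
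\end{equation}
Let $\rho_{ijk}$ and $\rho'_{ijk}$ be the cyclic sums over $i,j,k$ of the first and of the second term on the right. The system (\ref{eqn_coboundary}) has a solution precisely when $\rho_{ijk}+\rho'_{ijk}=0$ for all $i<j<k$. Expanding gives
\[
\rho_{ijk}=\frac{\sigma_{ijk}^2}{(\beta_j-\beta_i)(\beta_k-\beta_j)(\beta_k-\beta_i)},\qquad
\sigma_{ijk}=(\beta_k-\beta_j)w_i+(\beta_i-\beta_k)w_j+(\beta_j-\beta_i)w_k.
\]
The ratios of the coefficients of $w_1$ and $w_4$ in $\sigma_{234},\sigma_{134},\sigma_{124},\sigma_{123}$ are
\[
0,\qquad\frac{\beta_4-\beta_3}{\beta_3-\beta_1},\qquad\frac{\beta_4-\beta_2}{\beta_2-\beta_1},\qquad\infty.
\]
So these are four distinct points of $\mathbb P(W)$, with cross ratio $\mu$. Thus any three of the $\rho_{ijk}$ form a basis of $S^2W$. Being cyclic sums of an antisymmetric function of two indices, they satisfy $\rho_{234}-\rho_{134}+\rho_{124}-\rho_{123}=0$. The same statements hold for the $\rho'_{ijk}$, with $\lambda$ in place of $\mu$.

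Hence there is an isomorphism $S^2W'\to S^2W$ that sends each $\rho'_{ijk}$ to $-\rho_{ijk}$. We use it to identify both spaces with $Z$. Then (\ref{eqn_coboundary}) is solvable, and $C,C'$ pass through the four points $\rho_{ijk}$ with the required cross ratios.

\emph{The vertices $a$ and $c$.} Take $n_a=n_c=0$. The remaining nonadjacent pairs are $\{c,a'\}$, $\{a,c'\}$ and $\{a,c\}$. For each of them the first three terms of (\ref{eqn_deg2}) lie in $(v_x\wedge v_y)\otimes Z$. By (\ref{eqn_xyE}), the vanishing of (\ref{eqn_deg2}) therefore just prescribes the value of $\langle s_x-s_y,\phi_x\wedge\phi_y\rangle\in Z$. Choose $s_c$ to satisfy the first condition. Then choose $s_a$ to satisfy the other two, which is possible because $\phi_a\wedge\phi_4$ and $\phi_a\wedge\phi_c$ are independent.

\emph{Generation.} The brackets $[\bar b,[\bar a,\bar d]]$ and $[\bar b,[\bar c,\bar d]]$ are linear combinations of $v_b\otimes\phi_d$ and $v_d\otimes\phi_b$. By (\ref{eqn_traces}) the determinant of their coefficients is $\pm\kappa(\lambda-\mu)\neq0$. So the subalgebra generated by $\bar a,\bar b,\bar c,\bar d$ contains the whole upper right $2\times2$ block of $\mfg$. The brackets $[\bar a,[\bar b,\bar c]]$ and $[\bar a,[\bar d,\bar c]]$ give the lower left block in the same way. These two blocks generate $\mfg$.

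Modulo $[N,N]$ we have $\tilde x=\bar x$ for $x=a,b,c,d$, and $\tilde y_i=\bar y_i-v_iw_i+\phi_iw_i'$ for $i=1,4$. The elements $v_iw_i-\phi_iw_i'$ with $i=1,4$ generate the $\mfg$-module $N_1$. So the $\tilde x$ generate $\mfg\ltimes N$ modulo $[N,N]$. Since $N$ is nilpotent, they generate $\mfg\ltimes N$.
\end{proof}

\section{Conclusion}\label{sec_conclusion}

\begin{proof}[Proof of Theorem \ref{thm_point} and Corollary \ref{cor_point}]
Let $f\in X$ and $x\in\Pi$, and let $m$ be a monomial with leftmost letter $y$. If $y=x$ or $y\not\sim x$, then $f(x,m)=0$ by (\ref{eqn_fzero}). If $y\sim x$, write $m$ as a combination of monomials that start with $y$. The edge $xy$ lies in a complete subgraph on $5$ vertices, so $f(x,m)=0$ by Lemma \ref{lem_clique}. Thus $f=0$.

A Lie algebra generated by $n$ extremal elements is a quotient of some $\mcL(f)$ for the complete graph on $n$ vertices. If its dimension is $\dim(\mcL_n)$, then it equals $\mcL(f)$ and $f\in X=\{0\}$.

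Finally, in a uniformly random graph, fix an edge and choose $\lfloor(n-2)/3\rfloor$ disjoint triples among the other vertices. Each triple completes the edge to a complete subgraph with probability $2^{-9}$, independently of the others. So the hypothesis of the theorem fails with probability at most $\binom n2(1-2^{-9})^{\lfloor(n-2)/3\rfloor}$, which tends to $0$. The probability of being disconnected tends to $0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_moduli}]
The generators of Lemma \ref{lem_generators} exhibit $L(C,C')$ as a quotient of some $\mcL(f)$. By Lemma \ref{lem_span},
\[
72\leq\dim(\mcL(f))\leq\dim(\mcL(0))\leq72.
\]
So $\dim(\mcL(0))=72$, $f\in X$ and $\mcL(f)\cong L(C,C')$.

Rescaling the generators does not change $\lambda$ and $\mu$. It lets us assign arbitrary non-zero values to the five edges other than $cd$, since these form a tree. The two remaining coordinates are then determined by $\lambda\mu$ and $\lambda+\mu$. Hence every point of $K^7$ that satisfies the conditions defining $X^\circ$ is attained, and by a Lie algebra $L(C,C')$ as in Lemma \ref{lem_generators}. These points are dense in $K^7$, so (1) follows from Lemma \ref{lem_coords}. Statement (2) follows too.

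Since $\lambda\neq\mu$, the conics $C$ and $C'$ are distinct, so they meet only in the four given points. Reordering these points changes both cross ratios by the same element $s$ of the group in (3), and every $s$ occurs. Conversely, any two ordered quadruples in general position are projectively equivalent, and a smooth conic through four points is determined by their cross ratio on it. So (3) follows from Lemma \ref{lem_iso}.

The fibres of $(\lambda+\mu,\lambda\mu):X^\circ\to K^2$ have dimension $5$. By (3), each isomorphism class in $X^\circ$ is a finite union of such fibres. No class can therefore contain a dense open subset of $X$.
\end{proof}

We have not settled the other question of Draisma and in 't panhuis, whether $X$ is always an affine space. By Corollary \ref{cor_point} the answer is yes for almost all graphs, and by Theorem \ref{thm_moduli} it is yes for $\Gamma_6$, even though no generic Lie algebra exists there. Nor have we treated $\Gamma_6$ in characteristic $3$, where the exponentials of Section \ref{sec_family} are not available. Finally, Theorem \ref{thm_point} still rests on Roozemond's computation for $5$ generators. A proof of that one case by hand would free all our results from the computer.

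\end{document}
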